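# FORCING THE INTERCOMMUTATION OF FLUX TUBES IN SUPERCONDUCTORS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove, in the full Ginzburg-Landau theory, that two flux tubes in a weakly type II superconductor must intercommute when their ends are moved past each other through stable equilibria. This holds for right and obtuse crossings in all large samples, and for acute crossings down to an explicit angle. We give the offset of the ends by which intercommutation must have occurred, and the resulting step in the force.

&nbsp;

Two flux tubes which are pushed together in a type II superconductor may hook, pass through each other, or intercommute, that is, exchange partners. The outcome decides whether a tangle of flux lines can support stress. For cosmic strings it decides whether a network can shed its energy. Srivastava [1] proposed to study the question by holding the ends of crossed tubes with two pairs of magnets and lowering one pair past the other. He expected a step in the force at some offset $h_0$ between the pairs, and suggested measuring the probability of intercommutation against the crossing angle $\phi$. The probability, the offset and the size of the step were left undetermined.

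Most of what is known comes from simulations or approximations. Relativistic strings usually intercommute in simulations [2], and the moduli space approximation explains this for slow, nearly parallel strings [3]. For superconductors, cutting barriers were estimated in [4] and collisions were simulated in [5,6]. Bou-Diab, Dodgson and Blatter [5] found that a second reconnection can undo the first, so a local analysis of the cores does not decide the outcome. Olson Reichhardt and Hastings [7] computed force signals in an elastic string model. The force between well separated strings was obtained from linearized fields in [8].

Rigorous results exist at the critical coupling $\kappa=1/\sqrt2$. Pigati and Stern [9] showed that equilibria look like balanced networks of strings on large scales. Badran [10] classified the stable solutions in infinite space with linear energy growth. Badran, Guaraco and Halavati [11] proved that stable solutions look like unions of geodesics. Their theorem allows the geodesics to intersect, so it does not prevent tubes from passing through each other.

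In this letter we show that there is a whole interval of offsets for which no stable state keeps the original partners. No equation of motion is needed, and the number of reconnections along the way does not matter. The result holds in a range of type II values of $\kappa$ which is independent of the sample size. Its core is a logarithmic lower bound on the distance between crossed tubes, analogous to the bounds of Wang and Wei [12] for domain walls.

We first fix the model. Lengths are in units of the penetration depth. Put $m=\sqrt2\,\kappa$, $D=\nabla-iA$, $B=\nabla\times A$ and $u=(1-|\psi|^2)/2$. The energy density and the field equations are

$$e=|D\psi|^2+|B|^2+m^2u^2,\qquad -D^2\psi=m^2u\psi,\qquad \nabla\times B=j\equiv{\rm Im}\,\bar\psi D\psi . \tag{1}$$

Let $\Omega=R\,\Omega_0$, where $\Omega_0$ is a smooth bounded convex region. The *collar* consists of the points within $(\ln R)^2$ of $\partial\Omega$, and $\Omega^+$ is $\Omega$ together with the collar. The sample contains $\Omega^+$. Nothing is assumed outside $\Omega^+$, so the design of the magnets plays no role. The core region is $Z=\{|\psi|\le1/2\}$.

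Fix an integer $n$ and a constant $\Lambda$. A *held state* is a solution of (1) in $\Omega^+$ with $|\psi|\le1$ and the following two properties.

* It is stable: the second variation of the energy is nonnegative for compactly supported variations.
* The collar is crossed by $2n$ separate tubes. Precisely, in the collar $|B|\le\Lambda$ and $Z$ lies within $\Lambda$ of $2n$ straight segments, around each of which the phase winds once. The segments meet $\partial\Omega$ at angles at least $1/\Lambda$, at zeros $p_1,\dots,p_{2n}$ of $\psi$ which are at least $R/\Lambda$ apart.

We call the $p_i$ the ends. We assume nothing about the energy or the shape of the vortices in the interior.

**Theorem.** *Given $\Omega_0,n,\Lambda$ and $0<\gamma<1$, there are $\delta>0$ and $R_0$ such that every held state with $1\le m\le1+\delta$ and $R\ge R_0$ has the following properties.*

*(A) The ends are paired by $n$ straight chords, each running from an entry of flux to an exit. The set $Z\cap\Omega$ and the union of the chords lie within $\gamma R$ of each other. The energy in $\Omega$ is within $\gamma R$ of $2\pi$ times the total length. The force transmitted across $\partial\Omega$ at each end is within $\gamma$ of a pull of size $2\pi$ along its chord.*

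*Suppose that two chords come within $\delta R$ of each other and stay $R/\Lambda$ away from the rest. Then they are followed by two disjoint zero lines of $\psi$. Let $\phi$ be the angle between the oriented chords. Let $h$ be their distance, counted positive if the zero lines pass each other on the same side as the chords do. Let the common perpendicular divide the chords into lengths $L_1,L_2$ and $L_3,L_4$. Define*

$$L={L_1L_2\over L_1+L_2}+{L_3L_4\over L_3+L_4},\qquad f(d)={2\pi q^2L\over\sin\phi}\left(e^{-md}-\cos\phi\;e^{-d}\right),\qquad h_0=\min_{d\ge0}\,[d+f(d)], \tag{2}$$

*where $1-|\psi|\sim qK_0(r)$ is the tail of the unit vortex at $m=1$.*

*(B) If $\cos\phi\le(1-\gamma)R^{1-m}$, then $h\ge h_0-\gamma$.*

*(C) Hooking, meaning $h\le0$, is possible only if $m>1$ and $\phi$ is acute, and then*

$$|h|\le R\,[(1+\gamma)\cos\phi]^{1/(m-1)}. \tag{3}$$

At $m=1$ the straightness in (A) is essentially the theorem of [11]. The main result is (B). It includes the right angle of [1], and all obtuse angles, however large the sample.

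Under the condition in (B) we have $f(d)\ge cRe^{-md}$ for $d\le\ln R$ and $|f(d)|\le C$ for $d\ge\ln R$. Hence $m^{-1}\ln R-C\le h_0\le\ln R+C$. In two cases the minimum is explicit:

$$h_0={1+\ln(2\pi q^2mL)\over m}\quad(\phi=\pi/2),\qquad h_0=1+\ln\!\Big(2\pi q^2L\tan{\phi\over2}\Big)\quad(m=1). \tag{4}$$

The known value of $q$ is about $1.7$ [8].

Consider what this means for the experiment. One tube runs from $p_1$ to $p_2$ and another from $p_3$ to $p_4$, at an angle allowed by (B). The ends are moved slowly, so that at each position the sample settles into a held state. Tubes which have passed through each other have the same chords as tubes which have not. By (B), neither arrangement exists once the offset is below $h_0-\gamma$. By (A), the only remaining possibility joins $p_1$ to $p_4$ and $p_3$ to $p_2$. **The probability of intercommutation is therefore one.** The new chords are shorter in total, so a later return to the old pairing would cost an energy of order $R$ in $\Omega$.

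If the four ends are equidistant from the crossing, each chord turns through $\phi/2$. To leading order, the pull on each end then jumps by

$$|\Delta F|=2\epsilon\sin(\phi/4), \tag{5}$$

where $\epsilon=\phi_0H_{c_1}/4\pi$ is the line tension in Gaussian units and $\phi_0$ is the flux quantum.

The proof uses three known results.

(i) At $m=1$, a stable solution in all of space whose energy in balls grows at most linearly is the vacuum or a planar Bogomolny solution extended along a unit vector $t$ [10]. In the latter case $B=ut$, and the energy and flux through a cross section both equal $2\pi$ times a positive integer. If this integer is one, the solution is the radial unit vortex [13].

(ii) Add $(\nabla\cdot V-{\rm Im}\,\bar\psi\eta)^2$ to the quadratic part of the energy of a variation $(\eta,V)$ of $(\psi,A)$. The resulting operator is

$$\begin{aligned}{\cal L}(\eta,V)=\big(&-D^2\eta-m^2u\eta+m^2\psi\,{\rm Re}\,\bar\psi\eta+i\psi\,{\rm Im}\,\bar\psi\eta+2iV\cdot D\psi,\\ &-\Delta V+|\psi|^2V-2\,{\rm Im}\,\bar\eta D\psi\big).\end{aligned} \tag{6}$$

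For the planar unit vortex, $\cal L$ is nonnegative, its kernel consists of the two translations, and there is a gap above zero [14].

(iii) Let $e$ be a locally finite measure with positive one-dimensional density. Let $T$ be a symmetric, divergence free tensor measure with $-e\le T\le e$ and ${\rm tr}\,T\ge e$. Then $e$ is a stationary rectifiable varifold [15]. [Blowing up at a typical point then gives $T=e\,t\otimes t$, with $t$ the tangent.] If its multiplicities are integers, it is a locally finite network of straight segments with balanced junctions [16].

If the theorem were false, it would fail along a sequence of held states with $\delta\to0$, $m\to1$ and $R\to\infty$. It is enough to prove the conclusions along a subsequence. We pass to subsequences freely, and $o(1)$ refers to this limit. The positive constants $C,c$ do not depend on the member of the sequence. Terms smaller than every power of $R$ are dropped.

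We begin with local estimates. From (1),

$$(-\Delta+m^2|\psi|^2)u=|D\psi|^2,\qquad(-\Delta+|\psi|^2)B={\rm Im}\,\overline{D\psi}\times D\psi . \tag{7}$$

Wherever $B$ is bounded, elliptic estimates in the local Coulomb gauge bound all derivatives. Translates of our states then converge to stable entire solutions with $m=1$, which we call *local limits*.

A local limit with $|\psi|\ge1/2$ everywhere is the vacuum. Indeed, $v=j/|\psi|^2$ is bounded and obeys $\nabla\times\nabla\times v+|\psi|^2v=0$. Multiplying by $e^{-|x|/2}v$ and integrating gives $v=0$. Then $\Delta|\psi|=-u|\psi|$, and the maximum principle gives $|\psi|=1$. Thus the fields are uniformly small far from $Z$. Write (7) as

$$(m^2-\Delta)u=\sigma\equiv|D\psi|^2+2m^2u^2,\qquad(1-\Delta)B=S\equiv{\rm Im}\,\overline{D\psi}\times D\psi+2uB . \tag{8}$$

Since $|\psi|^2|D\psi|^2=|\nabla u|^2+|\nabla\times B|^2$, the sources are quadratic in the small fields. Comparison with exponential barriers gives

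$$|u|+|B|+|D\psi|\le Ce^{-0.9\,{\rm dist}(x,Z)}, \tag{9}$$

and likewise for derivatives.

So far this applies in the middle half of the collar. It shows that the local limit at $p_i$ has linear energy growth. By (i), this limit is a unit vortex along the given segment. Hence $|B|\le u+o(1)$ on $\partial\Omega$. By (7) and Kato's inequality, $|B|-u-(m^2-1)/2$ is a subsolution of $-\Delta+|\psi|^2$. So $|B|\le u+o(1)$ throughout $\Omega$, and (9) holds there too.

For a vector $v$ let $X_v=(v\cdot D\psi,\,B\times v)$. Differentiating (1) gives ${\cal L}X_v=0$. The tension tensor $T_{ik}=e\,\delta_{ik}-2\langle X_i,X_k\rangle$, with the real inner product, is symmetric and satisfies

$$\nabla\cdot T=0,\qquad -e\le T\le e,\qquad {\rm tr}\,T=e+2(m^2u^2-|B|^2)\ge e-o(1)\,e^{-0.9\,{\rm dist}(x,Z)} . \tag{10}$$

For the solutions in (i), $T=e\,t\otimes t$. The flux of $T$ out of $\Omega$ near $p_i$ is therefore $P_i=2\pi t_i+o(1)$, where $t_i$ is the outward direction of the segment.

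It is convenient to remove the boundary. Discard the fields outside $\Omega$, and attach to each $p_i$ an ideal ray in the direction $t_i$. Give the ray energy $2\pi$ per unit length, tension $2\pi t_i\otimes t_i$ and the appropriate flux $\pm2\pi$. Count the rays as part of $Z$. The extended $T$ and $B$ are conserved in all of space, up to errors $o(1)$, when tested against bounded functions whose gradients tend to zero.

We now examine the states on large scales. Let $M(x,r)$ be the energy in the ball of center $x$ and radius $r$, divided by $2\pi r$.

*For $z\in Z$ and $r\ge1$ we have $M(z,r)\ge c$.* This is clear if the ball of half the radius meets a ray, so consider balls which meet no ray. Choose a maximal set of points $z_k\in Z\cap\bar\Omega$ at mutual distances at least one. Each carries energy at least $c$. By (9) and the collar condition, the fields in $\Omega$ are bounded by $C\sum_ke^{-c|x-z_k|}$.

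Let $\nu(r)$ count the $z_k$ within $r$ of $z$, and suppose $\nu(4r)=\theta r$ with $\theta$ small. At least half of the radii in $[2r,3r]$ differ by more than $1/(4\theta)$ from all these $|z_k-z|$. Averaging over them gives a sphere on which the integral of $e$ is at most $C\theta e^{-c/\theta}+Ce^{-cr}$. Integrate $\nabla\cdot[T(x-z)]={\rm tr}\,T$ over the part of $\Omega$ inside this sphere. The contribution of $\partial\Omega$ is $O(e^{-cr})$, and (10) gives

$$\nu(r)\le\big(Ce^{-c/\theta}+Ce^{-cr}+o(1)\big)\,\nu(4r).$$

For small $\theta$ and $r$ above a fixed $r_0$, the factor is less than $1/4$. So a small value of $\nu(r)/r$ persists down to $r\approx r_0$, contradicting $\nu\ge1$. This proves the bound.

Take any sequence of centers $x$ and radii $r\to\infty$ such that $M(x,Kr)$ is bounded for each $K$. Shift $x$ to the origin, shrink lengths by $r$, and divide the measures $e,T,B$ by $2\pi r$. We call a weak limit the *picture at $(x,r)$*. By (9) and the lower bound, the rescaled $Z$ converges locally to its support. By (10) and (iii) it is stationary and rectifiable. A diagonal argument shows that its tangent cones, and its cones at infinity when $M$ stays bounded, are again pictures.

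*The multiplicities of a picture are integers.* We use slicing, as in [9]. By passing to a tangent, it suffices to treat a picture which is a multiple of the third axis. Then $e-T_{33}=2|X_3|^2$ has integral $o(r)$ over a cylinder of size $r$. The Hardy-Littlewood maximal inequality provides a cross section, far from all $p_i$, such that every slab of thickness $l\le r$ about it has energy at most $Cl$ and $\int|X_3|^2\le o(1)\,l$.

By (i), the local limits along this section are boundedly many vertical vortices, of vorticities $N_k$, or pieces of rays. The cores at height more than $l$ contribute $O(e^{-cl})$ on the section, by (9) and the slab bound. Since the fluxes of $T$ and $B$ are conserved, the multiplicity is $\sum N_k$ and the magnetic flux is $\sum\pm N_k$. So the axis is a sum of oriented unit lines.

By (iii), every picture is thus a network. In a network, $M$ is nondecreasing in the radius, and it is constant only for a cone about the center. Its limits at zero and infinity, if finite, are integers, since they count half lines.

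This gives an upper bound on $M$ as well. For each state, $M(x,r)\to2n$ as $r\to\infty$. Suppose that $M(x,r)>2n+\frac12$ along a sequence with $r\to\infty$. The picture at the largest radius where $M=2n+\frac12$ would have the value $2n+\frac12$ at infinity, which is impossible. Hence $M$ is uniformly bounded for $r\ge1$. Pictures exist at all centers and scales, and (i) applies to all local limits.

Next we show that a junction keeps its shape as the scale decreases. Let the picture at $(x,b)$ be a cone $\cal K$ with $\mu$ half lines, counted with multiplicity. For any center $y$, let $a(y)$ be the least $a\ge1$ such that $|M(y,r)-\mu|\le\frac12$ for $a\le r\le b$. Put $a(y)=b$ if there is none. Clearly $a(x)=o(b)$.

*The picture at $(x,r)$ equals $\cal K$ whenever $a(x)\ll r\le b$.* We may assume $r\ll b$. Every picture in this range has the value $\mu$ both at zero and at infinity, so it is a cone with $\mu$ half lines. Let the half lines of $\cal K$ have distinct directions $\omega_i$ and multiplicities $\mu_i$, and surround them by narrow, well separated sectors. Let $r'\ge r$ be the least radius such that $Z$ stays inside these sectors between the radii $r'$ and $b$. Then $r'=o(b)$.

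Test the conservation of $T$ and $B$ with a cutoff to a slightly wider sector, between the radii $2r'$ and $b/2$. By (9), the loss through the sides is $o(1)$. So in the picture at $(x,r')$, the unit vectors of the half lines in sector $i$ add up to $\mu_i\omega_i$, and the magnetic flux in that sector is unchanged. There are only $\sum\mu_i$ half lines in all, so the triangle inequality forces this picture to be $\cal K$. Since $Z$ converges to the support, $r'$ could be lowered unless $r'=r$. This proves the claim.

*Every picture is a sum of complete oriented straight lines.* It is enough to prove this for cones, since it then holds at each junction. We use induction on $\mu$. A cone supported on one line has already been treated. For any other cone $\cal K$, choose $y$ within $b$ of $x$ so that $a=a(y)$ is at most twice its infimum over such centers. In the limit, $y$ is a point of $\cal K$ where $\mu$ half lines meet, so it is the vertex. We may therefore replace $x$ by $y$.

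If $a$ stays bounded, the preceding claim shows that $\cal K$ is the cone at infinity of the local limit at $y$. That limit consists of parallel vortices, or of a vortex continued by its ray, or of straight rays. In each case $\cal K$ is a sum of lines.

If $a\to\infty$, let $\cal N$ be the picture at $(y,a)$. Its cone at infinity is $\cal K$. It has no junction of $\mu$ half lines. Otherwise it would be a cone about that junction, and a corresponding center $y'$ would have $a(y')\le a/4$, contrary to the choice of $y$. By induction $\cal N$ is a sum of oriented lines, and hence so is $\cal K$.

Apply this to the picture at $(0,R)$. Outside $\bar\Omega_0$ it consists of the $2n$ rays. So it is a sum of $n$ distinct lines, each containing an incoming and an outgoing ray. This proves (A).

We turn to the two nearby chords, $p_1p_2$ and $p_3p_4$, with directions $n_1,n_2$. The other tubes are at distances of order $R$. By (9) they can be removed with a cutoff, and we ignore them. In the limit, the two chords cross at an interior point with $0<\phi<\pi$. Apply the last argument to this crossing, for which $\mu=4$. The case of bounded $a$ is excluded by (i), because the two lines are not parallel. Hence $a\to\infty$, and $\cal N$ consists of two disjoint lines along $n_1$ and $n_2$. At the scales $a\ll r\ll R$ about $y$, the picture is the cross.

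Let $z$ be any core point of these tubes and put $l=\max(a,|z-y|)$. Near its origin, the picture at $(z,l)$ is a single line along one of the $n_\alpha$, $\alpha=1,2$. Use this line as the cone $\cal K$, with $\mu=2$ and $b/l\to0$ slowly. Then $a(z)$ is bounded. Otherwise the picture at $(z,a(z))$ would contain the origin and have two half lines at infinity. It would be a line through the origin, and $a(z)$ could be halved. So all pictures at $(z,r)$ with $1\ll r\ll l$ are the same line, and the local limit at $z$ is a unit vortex along it.

It follows that the zeros of $\psi$ form two smooth curves $\Gamma_1,\Gamma_2$, and that every secant of $\Gamma_\alpha$ has direction $\pm n_\alpha+o(1)$. Their distance $d$ is comparable to $a$, so $d\to\infty$ and $d=o(R)$. Let $z_\alpha\in\Gamma_\alpha$ be closest points. Let $N$ be the unit normal to both chords, oriented so that $z_1-z_2=d\,(N+o(1))$.

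We now relate $d$ to $h$ by balancing forces and torques. Put $\rho_\alpha={\rm dist}(x,\Gamma_\alpha)$. Let $\chi$ be the indicator of $\{\rho_1<\rho_2\}$, smoothed on the unit scale, and define $F=\int_\Omega T\nabla\chi$. Conservation of $T$ gives

$$P_1+P_2=F,\qquad P_3+P_4=-F. \tag{11}$$

On the support of $\nabla\chi$, both $\rho_\alpha$ exceed $\max(d/2,\,c|x-z_1|)-C$. Therefore

$$\int_\Omega(1+|x-z_1|)\,|T|\,|\nabla\chi|\le Ce^{-0.8d}. \tag{12}$$

Cut $\Omega$ by the plane through $z_1$ normal to $n_1$, and balance the torque of $\chi T$ about $z_1$ in each half. The torque across the cut is $o(1)$, because the unit vortex is symmetric about its zero. For the same reason, the torque about $p_i$ transmitted at the end $p_i$ is $o(1)$. With (12) this gives $(p_i-z_1)\times P_i=o(1)$ for $i=1,2$. Hence

$$P_i=k_i\,(p_i-z_1)+o(1/R),\qquad k_i={2\pi+o(1)\over L_i}, \tag{13}$$

with scalars $k_i$. By (11), the point $(k_1p_1+k_2p_2)/(k_1+k_2)$ of the first chord equals $z_1+F/(k_1+k_2)+o(1)$. The same holds for the second chord, with $z_2$ and $-F$. Subtracting and taking the component along $N$, we obtain

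$$h=N\cdot(z_1-z_2)+(1+o(1))\,{L\over2\pi}\,N\cdot F+o(1). \tag{14}$$

If $d>2\ln R$, then (12) and (14) give $h=(1+o(1))d$, and both (B) and (C) hold. From now on let $d\le2\ln R$.

At a right angle the leading magnetic force vanishes, so we must show that a small tilt of the tubes cannot restore it. Fix a large $K$. Let $s$ be the coordinate along the line through $z_1$ parallel to $n_1$, and consider sections with $|s|\le2Kd$. Let $\zeta$ be a cutoff in the distance from this line, equal to one up to $d/4$ and zero beyond $d/3$.

By (11)-(13), the flux of $\chi T$ through each section is parallel to $n_1$ up to $O(e^{-d/2})$. Put $X=X_{n_1}$. For unit vectors $v\perp n_1$ we have $v\cdot Tn_1=-2\langle X,X_v\rangle$, so on each section

$$\int\zeta\,\langle X,X_v\rangle=O(e^{-cd}). \tag{15}$$

Thus $\zeta X$ is almost orthogonal to the translation modes.

Write ${\cal L}=-D_s^2+{\cal L}_\perp$, where $D_s$ acts on $V$ as an ordinary derivative. The coefficients of ${\cal L}_\perp$ converge locally to those of the unit vortex, and its potential exceeds $1/2$ away from the core. In the limit the component $V\cdot n_1$ decouples, with the positive operator $-\Delta+|\psi|^2$. So the gap in (ii) persists: for $Y$ supported in the section,

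$$\int\langle Y,{\cal L}_\perp Y\rangle\ge c\int|Y|^2-C\sum_{v}\Big(\int\langle Y,X_v\rangle\Big)^2,$$

where $v$ runs over a basis of the section. Let $I(s)=\int\zeta^2|X|^2$. From ${\cal L}X=0$, (9) and (15),

$$\tfrac12I''\ge\int\langle\zeta X,{\cal L}_\perp\zeta X\rangle-\int|\nabla\zeta|^2|X|^2\ge cI-Ce^{-cd}.$$

As $I$ is bounded, $I=O(e^{-cd})$ for $|s|\le(K+2)d$. By elliptic estimates, $n_1\cdot D\psi$, $B\times n_1$ and their derivatives are $O(e^{-cd})$ within $d/5$ of this part of the line. The second tube is treated in the same way.

In particular, both zero lines are straight up to $O(e^{-cd})$ near the crossing, and $N\cdot(z_1-z_2)=d+o(1)$. Split the sources in (8) as $(\sigma_1,S_1)=\chi\,(\sigma,S)$ and $(\sigma_2,S_2)=(1-\chi)(\sigma,S)$. These are $O(e^{-1.8\rho_\alpha})$. Let $\sigma_0(r)$ be the source of the unit vortex at $m=1$, for which $S=\sigma_0t$. Local convergence and the last estimate give, within $Kd$ of $z_1$,

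$$\begin{gathered}|\sigma_\alpha-\sigma_0(\rho_\alpha)|+|S_\alpha\cdot n_\alpha-\sigma_0(\rho_\alpha)|\le o(1)\,e^{-1.5\rho_\alpha},\\ |S_\alpha\times n_\alpha|\le Ce^{-cd}\,e^{-1.5\rho_\alpha}.\end{gathered} \tag{16}$$

We can now compute $F$. On the support of $\nabla\chi$, the tensor $T$ differs by cubic terms from

$$T_0=\big(|\nabla u|^2+m^2u^2+|j|^2-|B|^2\big)\,{\bf 1}-2\nabla u\otimes\nabla u-2j\otimes j+2B\otimes B.$$

The error in $F$ is at most

$$C\int|\nabla\chi|\,e^{-2.7\rho_1}=O(e^{-1.3d}). \tag{17}$$

For arbitrary $u$ and $B$, with $j=\nabla\times B$, $\sigma=(m^2-\Delta)u$ and $S=(1-\Delta)B$, one has

$$\nabla\cdot T_0=2\sigma\nabla u+2j\times S+2j\times\nabla(\nabla\cdot B)+2B\,\nabla\cdot B. \tag{18}$$

Put $G_m=e^{-m|x|}/4\pi|x|$, $u_\alpha=G_m*\sigma_\alpha$ and $B_\alpha=G_1*S_\alpha$, with the sources restricted to $\Omega$. These fields and their first derivatives are $O(e^{-0.9\rho_\alpha})$. We work in a ball of radius $cR$ about $z_1$. There $u=u_1+u_2$ and $B=B_1+B_2$ up to $O(e^{-cR})$, and all boundary terms below are equally small.

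Expand $T_0$ into the part quadratic in $(u_1,B_1)$ and the rest. In $\int T_0\nabla\chi$, integrate the first part by parts against $\chi-1$ and the rest against $\chi$, using (18). Terms containing $(1-\chi)(\sigma_1,S_1)$ or $\chi\,(\sigma_2,S_2)$ are supported where $\rho_1-\rho_2$ is bounded, and are $O(e^{-1.3d})$ as in (17). Terms containing $\nabla\cdot B_\alpha=\pm G_1*(S\cdot\nabla\chi)$ obey the same bound, once the convolution is moved onto the other factor. What remains is $-2\int[\sigma_1\nabla u_2+(\nabla\times B_2)\times S_1]$. In this expression, the part $(S_1\cdot\nabla)B_2$ integrates to another term of size (17). Hence

$$F=-2\iint\big[\sigma_1(x)\sigma_2(y)\,\nabla G_m(x-y)-S_1(x)\cdot S_2(y)\,\nabla G_1(x-y)\big]+O(e^{-1.3d}). \tag{19}$$

For large $K$, points farther than $Kd$ from $z_1$ contribute $O(e^{-2d})$. For the others we use (16). The two integrations along the tubes are elementary:

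$$\iint G_m(x+sn_1-s'n_2)\,ds\,ds'={e^{-m|N\cdot x|}\over2m\sin\phi}.$$

The derivative $N\cdot\nabla G_m$ has constant sign in these integrations, so the same formula controls the errors in (16). Since $m<1.5$, dominated convergence applies to the transverse integrations. Each gives

$$\int\sigma_0(|\xi|)\,e^{\xi_1}\,d^2\xi=2\pi\int_0^\infty\sigma_0(r)I_0(r)\,r\,dr=2\pi q,$$

where the last equality is the far field of $u=G_1*\sigma_0$. We find

$$N\cdot F={4\pi^2q^2\over\sin\phi}\Big[(1+o(1))\,e^{-md}-(1+o(1))\cos\phi\;e^{-d}\Big]+O(e^{-(1+c)d}).$$

This is the scalar attraction and magnetic repulsion familiar from [8], here derived for an arbitrary held state. The last term is $o(e^{-md})$ because $m\to1$. So (14) becomes

$$h=d+{2\pi q^2L\over\sin\phi}\Big[(1+o(1))\,e^{-md}-(1+o(1))\cos\phi\;e^{-d}\Big]+o(1). \tag{20}$$

Statement (B) follows. If $d-\ln R\to+\infty$, then $h=d+o(1)>h_0$. Otherwise $d\le\ln R+C$, and the condition on $\phi$ gives $\cos\phi\,e^{-d}\le(1-\gamma/2)e^{-md}$. Then $f(d)>0$, and (20) gives $h\ge d+e^{-\tau}f(d)-o(1)$ for some positive $\tau\to0$. Since $e^df(d)$ is nonincreasing,

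$$h\ge d+f(d+\tau)-o(1)\ge h_0-o(1).$$

For (C), suppose $h\le0$. The bracket in (20) must be negative, so $e^{-(m-1)d}\le(1+o(1))\cos\phi$. This requires an acute angle, and also $m>1$, since $\phi$ stays away from zero. Moreover $|h|\le CRe^{-d}$. As $C^{m-1}\to1$, we obtain (3). This completes the proof of the theorem.

We should also check that held states exist. Fix $m$, and take $n$ lines which cross $\partial\Omega$ as required, with some margin in $\Lambda$. Let their mutual distances be at least $C_1\ln R$ and the sines of their angles at least $R^{-2}$. Multiply the order parameters of straight vortices on these lines and add their potentials. For large $C_1$, the resulting $(\psi,A)$ solves (1) up to an error of $L^2$ norm at most $R^{-10}$. For $Y=(\eta,V)$ in the covariant space $H^1({\bf R}^3)$, consider the change in energy plus

$$\int_{{\bf R}^3\setminus\Omega^+}\big(|\psi+\eta|^2-|\psi|^2\big)^2+\int\big(\nabla\cdot V-{\rm Im}\,\bar\psi\eta\big)^2 .$$

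The first term holds the ends and the second fixes the gauge.

The quadratic part of this functional is at least $cR^{-2}\|Y\|^2$. For one line, (ii) controls the part of $Y$ orthogonal to the translation modes, and the derivative of their amplitude along the line. The holding term and the Poincaré inequality control the amplitude itself. For several lines, use a partition of unity with gradients $O(1/\ln R)$, supported where the translation modes are $O(R^{-10})$. Its error is absorbed by the gap. The higher terms are $O(\|Y\|^3)$, so there is a strict local minimum with $\|Y\|=O(R^{-8})$.

A gauge variation with parameter $\vartheta$ changes $\nabla\cdot V-{\rm Im}\,\bar\psi\eta$ by $(\Delta-|\psi|^2-{\rm Re}\,\bar\psi\eta)\vartheta$, and this operator is invertible. So the gauge term vanishes at the minimum, and it can be removed from any variation. The minimum is therefore a stable solution in $\Omega^+$. The maximum principle gives $|\psi+\eta|\le1$, and elliptic estimates put its zeros within $o(1)$ of the lines. For the geometry of [1], this produces the intercommuted state throughout the forbidden interval, and the original pairing for offsets above $C_1\ln R$. Thus the order $\ln R$ in (B) cannot be improved.

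We close with the limits of the result. The number $\delta$ comes from compactness and has not been computed, so we cannot say which materials lie within it. For acute angles outside the range of (B), we have proved the bound (3) on hooking but have not decided which pairing follows the cut. The offset $h_0$ is proved to be the latest point at which intercommutation can occur. Equation (20) suggests that the original state survives right down to $h_0$, but we have not proved this. Finally, we have assumed that the sample settles into a held state at each position of the magnets. Under these conditions, tubes which cross at an angle allowed by (B) always exchange partners, and the exchange shows up as a step in the force of the order of the line tension.

**REFERENCES**

[1] A. M. Srivastava, *Towards observing the intercommutation of flux tubes in superconductors*, preprint NSF-ITP-94-21 (1994).

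[2] E. P. S. Shellard, Nucl. Phys. B283, 624 (1987); K. J. M. Moriarty, E. Myers and C. Rebbi, Phys. Lett. B207, 411 (1988).

[3] P. J. Ruback, Nucl. Phys. B296, 669 (1988); M. Eto et al., Phys. Rev. Lett. 98, 091602 (2007).

[4] E. H. Brandt, J. R. Clem and D. G. Walmsley, J. Low Temp. Phys. 37, 43 (1979); A. Sudbø and E. H. Brandt, Phys. Rev. Lett. 67, 3176 (1991).

[5] M. Bou-Diab, M. J. W. Dodgson and G. Blatter, Phys. Rev. Lett. 86, 5132 (2001).

[6] A. Glatz, V. K. Vlasko-Vlasov, W. K. Kwok and G. W. Crabtree, Phys. Rev. B94, 064505 (2016).

[7] C. J. Olson Reichhardt and M. B. Hastings, Phys. Rev. Lett. 92, 157002 (2004).

[8] L. M. A. Bettencourt and R. J. Rivers, Phys. Rev. D51, 1842 (1995); J. M. Speight, Phys. Rev. D55, 3830 (1997).

[9] A. Pigati and D. Stern, Invent. Math. 223, 1027 (2021).

[10] M. Badran, *Stable solutions in the abelian Higgs model*, arXiv:2609.11647, Corollary 1.

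[11] M. Badran, M. A. M. Guaraco and A. Halavati, *Integral curvature estimates and geodesic limits for stable abelian Higgs fields*, arXiv:2609.21893.

[12] K. Wang and J. Wei, Comm. Pure Appl. Math. 72, 1044 (2019).

[13] A. Jaffe and C. Taubes, *Vortices and Monopoles* (Birkhäuser, 1980).

[14] S. Gustafson and I. M. Sigal, Commun. Math. Phys. 212, 257 (2000).

[15] L. Ambrosio and H. M. Soner, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25, 27 (1997).

[16] W. K. Allard and F. J. Almgren, Invent. Math. 34, 83 (1976).
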